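# A short proof of asymptotic normality for profile least squares with calibrated covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Liang (2009) gave a linear expansion and a central limit theorem for the profile least-squares estimator in a varying-coefficient partially linear model with nonparametrically calibrated covariates. We derive both from one elementary lemma on local polynomial smoothers, applied twice. The proof needs no uniform convergence rates and no third-order U-statistics. The published statements need corrections, which we make and justify by counterexamples.

## 1. Setting and results

### The estimator

We observe i.i.d. copies $O_1,\dots,O_n$ of $(Y,\eta,V,W,X,U)$, where $U$ and $V$ are scalar and
$$
Y=Z^T\Theta+X^T\alpha(U)+\varepsilon,\qquad \eta=\xi(V)+e,\qquad Z=\binom{\xi(V)}{W},\quad \Theta=\binom{\beta}{\theta}.
$$
The errors satisfy $E(\varepsilon\mid Z,X,U)=0$ and $E(e\mid V)=0$. No independence within an observation is assumed. In particular, $e$ may be correlated with $(\varepsilon,W,X,U)$, and $V$ may overlap with the other covariates.

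Both stages of the estimator use the same construction. Given a scalar covariate $T$, a vector covariate $X$, a kernel $K$, a degree $\ell$ and a bandwidth $h$, put $p(t)=(1,t,\dots,t^\ell)^T$ and
$$
x_{ij}=p\Big(\frac{T_j-T_i}{h}\Big)\otimes X_j,\qquad K_{ij}=\frac1hK\Big(\frac{T_j-T_i}{h}\Big),\qquad \hat G_i=\frac1n\sum_jK_{ij}x_{ij}x_{ij}^T .
$$
The *smoother* of $(T,X,K,\ell,h)$ is the $n\times n$ matrix with entries $n^{-1}x_{ii}^T\hat G_i^{-1}x_{ij}K_{ij}$.

Let $P_k$ be the smoother of $(V,1,L,r,b_k)$, and estimate the $k$th coordinate of $\xi$ by $\hat\xi_k=P_k\eta_k$. Let $\hat Z$ be the design matrix with $\hat\xi$ in place of $\xi$. Let $S$ be the smoother of $(U,X,K,1,h)$, and let $R=I-S$. The estimator of Zhou and Liang [13] is
$$
\hat\Theta=\hat\Sigma^{-1}\,n^{-1}(R\hat Z)^TRY,\qquad \hat\Sigma=n^{-1}(R\hat Z)^TR\hat Z .
$$

Write $\Gamma(U)=E(XX^T\mid U)$, $\Phi(U)=E(XZ^T\mid U)$, $g=\Gamma^{-1}\Phi$, and
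$$
\psi=Z-g(U)^TX,\qquad \Sigma=E\psi\psi^T,\qquad B=E(\psi\mid V),\qquad \mu=E(\varepsilon\mid V).
$$
Then $E(X\psi^T\mid U)=0$. With $p$ of degree $r$, put $\Lambda=\int pp^TL$. The leading bias of $\hat\xi$ is the vector $\nu$ with coordinates
$$
\nu_k=\lambda\, b_k^{r+1}\xi_k^{(r+1)}(V),\qquad \lambda=\frac{p(0)^T\Lambda^{-1}}{(r+1)!}\int t^{r+1}p(t)L(t)\,dt .
$$
Let $b_+=\max_k b_k$ and $b_-=\min_k b_k$.

### Assumptions

- **(A1)** The supports of $U$ and $V$ are compact intervals, on which their densities are continuous and positive. The derivatives $\alpha''$ and $\xi^{(r+1)}$ exist and are bounded.
- **(A2)** $\Gamma$, $\Gamma^{-1}$ and $\Phi$ are Lipschitz, and $\Sigma$ is nonsingular.
- **(A3)** $K$ and $L$ are bounded densities with support $[-1,1]$.
- **(A4)** For some $s>2$, $E|X|^{2s}+E|Z|^{2s}<\infty$ and $n^{1-1/s}b_-/\log n\to\infty$. Also $b_+\to0$.
- **(A5)** $h\to0$ and $nh^2\to\infty$.
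- **(A6)** $E[\varepsilon^2(1+|X|^2+|Z|^2)]<\infty$, and $E(|e|^2\mid V)$ is bounded. At least one of $E(|X|^4\mid U)$ and $E(|Z|^2+\varepsilon^2\mid U)$ is bounded.

Conditions (A1)–(A5) are Assumptions 1–5 of [13], with the usual conventions made explicit and with weaker bandwidth conditions. Two misprints there must be allowed for. The $q\times q$ matrix to be inverted in Assumption 2 is $\Gamma$. The exponent in Assumption 4 is $\delta<1-1/s$, as in their Lemma A.1; the printed $\delta<2-1/s$ allows bandwidths for which $\hat\xi$ is undefined.

Condition (A6) is not in their list. It records moment conditions on which their statement and proof rely. Their covariance requires $E\varepsilon^2|\psi|^2<\infty$. Their proof applies uniform kernel estimates to $XX^T$, $X\varepsilon$ and $e$, and the standard hypothesis for these estimates is a bounded conditional moment of order above two [5]. If the two errors have bounded conditional variances, (A6) follows from their Assumptions 2 and 4 as printed.

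### Results

**Theorem 1.** *Under (A1)–(A6), $\hat\Sigma\to\Sigma$ in probability and*
$$
\begin{aligned}
\hat\Sigma(\hat\Theta-\Theta)={}&\frac1n\sum_{i=1}^n\Big\{\psi_i\varepsilon_i-B_i\,e_i^T\beta-\psi_i\,\nu_i^T\beta+\mu_i\binom{e_i+\nu_i}{0}\Big\}\\
&+\tau_h+o_P\big(n^{-1/2}+b_+^{r+1}\big)+O_P\Big(\frac1{nb_-}\Big).
\end{aligned}\tag{1}
$$
*The vector $\tau_h$ is deterministic. It is $O(h^3)$, and it is $O(h^4)$ if $g$ has a Lipschitz derivative. For a common bandwidth $b$, (1) also holds with $B_i$ replaced by*
$$
\Delta(V_i)=\frac1{nb}\sum_j\frac{\psi_j}{f_V(V_j)}\,L\Big(\frac{V_i-V_j}{b}\Big),
$$
*which is the form used in [13].*

**Theorem 2.** *Assume also that $nb_+^{2r+2}\to0$, $nb_-^2\to\infty$ and $\sqrt n\,\tau_h\to0$. The last condition holds if $nh^8\to0$ and $g'$ is Lipschitz, and it always holds if $nh^6\to0$. Then*
$$
\sqrt n(\hat\Theta-\Theta)\Rightarrow N(0,\Sigma^{-1}D\Sigma^{-1}),\qquad D=E\phi\phi^T,\qquad \phi=\psi\varepsilon-B\,e^T\beta+\mu\binom e0 .
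$$

In the usual case $E(\varepsilon\mid V,W,X,U)=0$, we have $\mu=0$ and
$$
D=E[\varepsilon^2\psi\psi^T]+E[(e^T\beta)^2BB^T]-E[\varepsilon\,e^T\beta\,(\psi B^T+B\psi^T)].\tag{2}
$$
Suppose also that $\varepsilon$ has constant conditional variance $\sigma^2$ and is independent of $e$ given the covariates. Then $D=\sigma^2\Sigma+E[(e^T\beta)^2BB^T]$. If moreover $e$ is independent of $V$, then $D=\sigma^2\Sigma+\beta^TE(ee^T)\beta\,E(BB^T)$. These are the two special cases in Theorem 2 of [13].

### Previous work and what is new

For observed covariates, asymptotic normality is due to Robinson [9] and Speckman [10] when $X=1$, and to Fan and Huang [3] for general $X$. The calibrated case is Theorems 1 and 2 of [13]. Later papers extend the method to quasi-likelihood [11] and quantile regression [12]. I know of no simpler proof for this estimator than the one in [13].

That proof starts from a quoted uniform expansion of $\hat\xi$ and passes through eight lemmas. Several of these refer to arguments in [3]. The interaction of the two smoothers produces a triple sum, which is bounded by another quoted result.

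The new contribution is a self-contained proof from one lemma. It rests on two choices.

1. Each smoother is compared, in empirical mean square, with its population version *at the same bandwidth*. All stochastic rates then come from moment calculations, and the boundary needs no separate expansion.
2. The profile smoother is moved across the inner product, and its transpose is replaced by the population adjoint. This separates the two smoothers, so the triple sum never arises.

The other ingredients are classical. They are the Schur test, the variance bound for a degenerate double sum [4, 8], and the principle that a product of two estimation errors is negligible [6, 7]. The form of $\phi$ agrees with Newey's general formula [6].

The statements in [13] are false as printed, so ours differ from them in four ways.

- The calibration terms carry a minus sign, and the cross term in (2) is corrected.
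- A term in $\mu$ appears unless $E(\varepsilon\mid V)=0$.
- There is a remainder of order $1/(nb_-)$, so normality requires $nb_-^2\to\infty$. Biases of this kind are well known in other two-step problems [1, 2].
- The condition $nh^8\to0$ does not remove $\tau_h$ when $g$ is merely Lipschitz. It does so when the conditional means have two continuous derivatives, as Lemmas A.1 and A.2 of [13] assume.

Section 4 shows that each change is necessary. Theorem 1 holds on the whole bandwidth range of [13].

## 2. The smoothing lemma

A *variable* is a function of one observation, possibly depending on $n$. We identify it with the vector of its $n$ sample values. Put $\langle a,c\rangle=n^{-1}\sum_ia_ic_i$ and $\|a\|^2=n^{-1}\sum_i|a_i|^2$. For an $n\times n$ matrix, $\|\cdot\|$ is the operator norm. Constants $C$ do not depend on $n$.

In this section $S$ is the smoother of a general $(T,X,K,\ell,h)$ satisfying the following conditions.

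- The support of $T$ is a compact interval. On it, the density $f$ and the eigenvalues of $\Gamma(t)=E(XX^T\mid T=t)$ are bounded away from $0$ and $\infty$.
- $K$ satisfies (A3), and $E|X|^{2s}<\infty$ for some $s>2$.
- $h\to0$ and $n^{1-1/s}h/\log n\to\infty$.

The smoothers of Section 1 all qualify. Put
$$
\rho=(nh)^{-1/2},\qquad w_{ij}=h^{-1}1\{|T_i-T_j|\le h\}.
$$
The weights $w_{ij}$ are symmetric, and
$$
E\big[w_{12}(1+|X_2|^2)\mid O_1\big]\le C.\tag{3}
$$

The population version of $\hat G_i$ is $G_i=G(T_i)$, where
$$
G(v)=\int K(t)\,p(t)p(t)^T\otimes(f\Gamma)(v+ht)\,dt .
$$
For small $h$ and $v$ in the support, at least one of $[v-h,v]$ and $[v,v+h]$ lies in the support. The integral of $Kpp^T$ over either half of $[-1,1]$ is positive definite. Hence $|G^{-1}|\le C$ on the support.

Define the population smoother and its adjoint by
$$
k_{ij}=x_{ii}^TG_i^{-1}x_{ij}K_{ij},\qquad (\mathcal Sc)_1=E(k_{12}c_2\mid O_1),\qquad (\mathcal S^*c)_2=E(c_1k_{12}\mid O_2).
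$$
Note that
$$
k_{ij}=X_i^T(\text{a matrix function of }T_i,T_j)X_j,\qquad |k_{ij}|\le Cw_{ij}|X_i||X_j|.\tag{4}
$$

Call a real variable $c$ *admissible* if
$$
E[c^2(1+|X|^2)]\le C\qquad\text{and}\qquad E[c_1^2w_{12}|X_2|^4]\le C.
$$
By (3), the second bound follows from the first if either $E(c^2\mid T)\le C$ or $E(|X|^4\mid T)\le C$. In particular, $c$ is admissible if $|c|\le C|X|$. When $X=1$, admissible just means bounded in $L^2$.

**Lemma.** *Let $a$ and $c$ be admissible, with $E(Xa\mid T)=0$.*

*(a) With probability tending to one, $S$ is defined and $\|S\|\le C$.*

*(b) $\|S^Tc-\mathcal S^*c\|=O_P(\rho)$, and $\mathcal S^*a=0$.*

*(c) $\|Sa\|=O_P(\rho)$, and $\langle c,Sa\rangle=\langle\mathcal S^*c,a\rangle+O_P(\rho^2)$.*

*(d) Let $m=X^T\gamma(T)$, where $\gamma^{(\kappa-1)}$ is Lipschitz and $1\le\kappa\le\ell+1$. Then $m-\mathcal Sm=X^T\gamma_h(T)$ with $\sup|\gamma_h|\le Ch^\kappa$, and $\|Sm-\mathcal Sm\|=O_P(h^\kappa\rho)$.*

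**Proof.** For an array $F_{ij}=F(O_i,O_j)$, write $\hat F_i=n^{-1}\sum_jF_{ij}$ and $\bar F_i=E(F_{ij}\mid O_i)$, where $j\ne i$ in the expectation. Put $\delta_i=|\hat G_i-G_i|$.

*Part (a).* Since $nP(|X|^{2s}>n)\to0$, we have $\max_j|X_j|^2\le n^{1/s}$ with probability tending to one. Put $M=n^{1/s}/h$, so that $M=o(n/\log n)$.

Let $F_{ij}$ be either $w_{ij}|X_j|^2$ or an entry of $K_{ij}x_{ij}x_{ij}^T$, set to zero when $|X_j|^2>n^{1/s}$. This truncation changes $\bar F_i$ by at most $Ch^{-1}n^{1/s-1}E|X|^{2s}\le CM/n$. The term $j=i$ contributes at most $CM/n$ to $\hat F_i$. Given $O_i$, the other terms are i.i.d. and bounded by $CM$, with second moment at most $CM$ by (3). For fixed $t>0$ and large $n$, Bernstein's inequality gives
$$
P(|\hat F_i-\bar F_i|>t)\le2\exp\{-n/(C_tM)\}=o(1/n).
$$
Take a union bound over $i$. Then $\max_i\delta_i\to0$ in probability, and with probability tending to one, for all $i$,
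$$
\frac1n\sum_jw_{ij}|X_j|^2\le C,\qquad |\hat G_i^{-1}|\le C,\qquad |\hat G_i^{-1}-G_i^{-1}|\le C\delta_i .\tag{5}
$$
Pathwise bounds below are made on this event.

Let $A_{ij}=n^{-1}w_{ij}|X_i||X_j|$. For Euclidean unit vectors $y,z\in\mathbb R^n$, (5) gives
$$
|y^TAz|\le\frac1{2n}\sum_{i,j}w_{ij}\big(y_i^2|X_j|^2+z_j^2|X_i|^2\big)\le C .
$$
Thus $\|A\|\le C$. Since $|S_{ij}|\le CA_{ij}$, part (a) follows.

*A variance bound.* We claim that, for admissible $c$,
$$
|F_{ij}|\le Cw_{ij}|X_j|\big(|c_i||X_j|+|X_i||c_j|\big)\quad\Longrightarrow\quad\|\hat F-\bar F\|=O_P(\rho).\tag{6}
$$
Conditional independence given $O_i$ yields
$$
E|\hat F_i-\bar F_i-F_{ii}/n|^2\le n^{-1}E|F_{12}|^2\le C\rho^2 .
$$
The last step uses $w_{12}^2=w_{12}/h$, admissibility and (3). The diagonal terms satisfy
$$
\frac1n\sum_i|F_{ii}/n|^2\le C\rho^4\max_i|X_i|^2\,\|cX\|^2=O_P(\rho^2M/n).
$$
This proves (6). Taking $F_{ij}=c_iK_{ij}x_{ij}x_{ij}^T$, we get
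$$
\|c\,\delta\|=O_P(\rho),\tag{7}
$$
where products of sample vectors are taken entrywise.

*Part (b).* By (5), $|S_{ij}-k_{ij}/n|\le C\delta_iA_{ij}$. Replacing $S_{ij}$ by $k_{ij}/n$ therefore changes $S^Tc$ by at most $C\|A\|\|c\delta\|=O_P(\rho)$ in norm. Now apply (6) to $F_{ij}=c_jk_{ji}$. The identity $\mathcal S^*a=0$ follows from (4) and $E(Xa\mid T)=0$.

*Part (c).* Take $F_{ij}=K_{ij}x_{ij}a_j$. Then $\bar F=0$ and $(Sa)_i=x_{ii}^T\hat G_i^{-1}\hat F_i$. Applying (6) to $|X_i|F_{ij}$ gives $\big\||X|\hat F\big\|=O_P(\rho)$, and hence $\|Sa\|=O_P(\rho)$.

By (5) and (7), replacing $\hat G_i$ by $G_i$ changes $\langle c,Sa\rangle$ by at most $C\|c\delta\|\,\big\||X|\hat F\big\|=O_P(\rho^2)$. It remains to show that
$$
\frac1{n^2}\sum_{i,j}c_ik_{ij}a_j=\langle\mathcal S^*c,a\rangle+O_P(\rho^2).\tag{8}
$$
Put $H_{ij}=\{c_ik_{ij}-(\mathcal S^*c)_j\}a_j$. Then $E(H_{12}\mid O_2)=0$ by definition, and $E(H_{12}\mid O_1)=0$ by (4). So off-diagonal terms with different index sets $\{i,j\}$ are uncorrelated. The bound $|c_ik_{ij}a_j|\le Ch^{-1}|c_iX_i||a_jX_j|$ gives $EH_{12}^2\le Ch^{-2}$ and $E|H_{11}|\le Ch^{-1}$. Both the off-diagonal and the diagonal part of $n^{-2}\sum_{i,j}H_{ij}$ are therefore $O_P(1/(nh))$. This proves (8).

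*Part (d).* Taylor expansion of $\gamma$ at $T_i$, to degree $\kappa-1$, gives $m_j=x_{ij}^Tq(T_i)+t_{ij}$. Here $x_{ii}^Tq(T_i)=m_i$, and $|t_{ij}|\le Ch^\kappa|X_j|$ whenever $w_{ij}\neq0$. With $F_{ij}=K_{ij}x_{ij}t_{ij}$ we obtain the exact identities
$$
(Sm-m)_i=x_{ii}^T\hat G_i^{-1}\hat F_i,\qquad(\mathcal Sm-m)_i=x_{ii}^TG_i^{-1}\bar F_i .\tag{9}
$$
The vector $\bar F_i$ depends only on $T_i$, and $|\bar F_i|\le Ch^\kappa$ by (3). This gives the first assertion. The two expressions in (9) differ by at most
$$
C|X_i||\hat F_i-\bar F_i|+Ch^\kappa|X_i|\delta_i .
$$
For the first term apply (6) to $h^{-\kappa}|X_i|F_{ij}$, and for the second apply (7), both with $c=|X|$. ∎

## 3. Proof of the theorems

Write $\approx$ for equality up to $o_P(n^{-1/2}+b_+^{r+1})+O_P(1/(nb_-))$. From now on $S$ is the profile smoother and $\rho=(nh)^{-1/2}$. By (A5), both $\rho^2$ and $h\rho$ are $o(n^{-1/2})$. Let $d=\hat\xi-\xi$.

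### Step 1: calibration

We show that $\|d\|^2\approx0$. We also show that, if variables $c=c_n$ converge in $L^2$ to a fixed variable $a$, then
$$
\langle c,d_k\rangle\approx\langle E(a\mid V),e_k\rangle+\langle a,\nu_k\rangle .\tag{10}
$$

Fix $k$ and drop it from the notation. Let $\mathcal P$ be the population version of $P$. Since $d=Pe+(P\xi-\xi)$, parts (c) and (d) of the Lemma, with $\kappa=r+1$, give
$$
\|d\|=O_P\big((nb)^{-1/2}+b^{r+1}\big),\qquad\langle c,d\rangle\approx\langle\mathcal P^*c,e\rangle+\langle c,\mathcal P\xi-\xi\rangle .
$$
In particular $\|d\|^2\approx0$, and only two deterministic limits remain. For this smoother $G^{-1}$ is bounded, and $G(v)\to f_V(v)\Lambda$ at every interior point $v$.

First, (9) and Taylor's theorem show that $b^{-r-1}(\mathcal P\xi-\xi)(v)$ is bounded and tends to $\lambda\xi^{(r+1)}(v)$ at interior points. It therefore converges in $L^2$, and
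$$
\langle c,\mathcal P\xi-\xi\rangle=\langle a,\nu\rangle+o_P(b^{r+1}).
$$

Second, extend functions by zero outside the support of $V$. A change of variables gives
$$
(\mathcal P^*c)(v)=\int Q_n(v-bt)\,p(t)L(t)\,dt,\qquad Q_n(v)=E(c\mid V=v)\,f_V(v)\,p(0)^TG(v)^{-1}.
$$
By dominated convergence, $Q_n\to E(a\mid V=\cdot)\,p(0)^T\Lambda^{-1}$ in $L^2(\mathbb R)$. Translation is continuous in $L^2(\mathbb R)$, and $\int pL=\Lambda p(0)$. Hence $\mathcal P^*c\to E(a\mid V)$ in $L^2$. Since $E(e\mid V)=0$ and $E(e^2\mid V)\le C$, the average $\langle\mathcal P^*c-E(a\mid V),e\rangle$ has mean zero and variance $o(1/n)$. This proves (10).

### Step 2: profiling

Let $y$ be either a coordinate of $Z=g(U)^TX+\psi$ or the variable $y_0=X^T\alpha(U)+\varepsilon$. In each case $y=m+a$, where $m=X^T\gamma(U)$ with $\gamma$ Lipschitz and $E(Xa\mid U)=0$. The variable $a$ is admissible by (A4) and (A6).

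Put $u=m-\mathcal Sm$. By part (d) of the Lemma, $u=X^T\gamma_h(U)$ with $|\gamma_h|\le Ch$, and
$$
\|Ry-(a+u-Sa)\|=O_P(h\rho).\tag{11}
$$

Let $\tilde y,\tilde a,\tilde u$ be a second such triple. We expand $\langle Ry,R\tilde y\rangle$ using (11) and the following bounds.

- $\langle a,S\tilde a\rangle=O_P(\rho^2)$, by (c) and $\mathcal S^*a=0$.
- $\langle u,S\tilde a\rangle=O_P(h\rho)$ and $\langle Sa,S\tilde a\rangle=O_P(\rho^2)$, by (c) and Cauchy–Schwarz.
- $\langle a,\tilde u\rangle$ and $\langle u,\tilde u\rangle-E(u\tilde u)$ are centred i.i.d. averages with variance $O(h^2/n)$.

The same bounds hold with the two triples exchanged. Therefore
$$
\langle Ry,R\tilde y\rangle\approx\langle a,\tilde a\rangle+E(u\tilde u).\tag{12}
$$

Next, (11) and (c) give $\|Ry-a-u\|=O_P(\rho)$. Parts (a) and (b) then give
$$
\|R^TRy-c\|=O_P(\rho),\qquad c=a+u-\mathcal S^*u .
$$
By (3) and (4), $|c-a|\le Ch|X|$, so $c\to a$ in $L^2$. Also $\rho\|d\|\le\rho^2+\|d\|^2\approx0$. So Cauchy–Schwarz and (10) yield
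$$
\langle Ry,Rd_k\rangle=\langle R^TRy,d_k\rangle\approx\langle c,d_k\rangle\approx\langle E(a\mid V),e_k\rangle+\langle a,\nu_k\rangle .\tag{13}
$$

### Step 3: conclusion

By (11), parts (a) and (c), and $\|d\|=o_P(1)$, we have $\|R\hat Z-\psi\|=o_P(1)$. The law of large numbers then gives $\hat\Sigma\to\Sigma$.

Since $\hat Z_i=Z_i+\binom{d_i}0$ and $Y_i-\hat Z_i^T\Theta=y_{0i}-d_i^T\beta$, we have, coordinatewise,
$$
\hat\Sigma(\hat\Theta-\Theta)=\langle RZ,Ry_0\rangle-\langle RZ,R(d^T\beta)\rangle+\binom{\langle Rd,Ry_0\rangle-\langle Rd,R(d^T\beta)\rangle}{0}.
$$
Let $u_Z$ and $u_0$ be the variables $u$ of Step 2 for $Z$ and for $y_0$, and define $\tau_h=E(u_Zu_0)$. By (12), (13) and part (a),
$$
\begin{aligned}
\langle RZ,Ry_0\rangle&\approx\langle\psi,\varepsilon\rangle+\tau_h,\\
\langle RZ,R(d^T\beta)\rangle&\approx\langle B,e^T\beta\rangle+\langle\psi,\nu^T\beta\rangle,\\
\langle Rd,Ry_0\rangle&\approx\langle e,\mu\rangle+\langle\nu,\varepsilon\rangle\approx\langle e+\nu,\mu\rangle,\\
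\langle Rd,R(d^T\beta)\rangle&=O_P(\|d\|^2)\approx0 .
\end{aligned}
$$
The third line uses that $\langle\nu,\varepsilon-\mu\rangle$ is centred with variance $o(1/n)$. This proves (1).

By part (d), $|u_0|\le Ch^2|X|$ and $|u_Z|\le Ch|X|$. If $g'$ is Lipschitz, then $|u_Z|\le Ch^2|X|$. These give the stated bounds on $\tau_h$.

For the version with $\Delta$, note that the proof of (8) uses only property (4) of $k_{ij}$. Apply (8) with $X=1$, $T=V$, bandwidth $b$ and $k_{ij}=L((V_j-V_i)/b)/(bf_V(V_i))$. This gives $\langle\Delta,e^T\beta\rangle\approx\langle B_b,e^T\beta\rangle$, where $B_b(v)=\int B(v-bt)L(t)\,dt$. As in Step 1, $B_b\to B$ in $L^2$, so $\langle B_b,e^T\beta\rangle\approx\langle B,e^T\beta\rangle$. Theorem 1 is proved.

Under the conditions of Theorem 2, (1) becomes
$$
\sqrt n\,\hat\Sigma(\hat\Theta-\Theta)=n^{-1/2}\sum_i\phi_i+o_P(1).
$$
The $\phi_i$ are i.i.d. and centred, and they have finite variance by (A6). The central limit theorem and Slutsky's lemma give Theorem 2. ∎

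## 4. The corrections are necessary

This section is not used in the proof. Theorem 2 of [13] assumes only $nb^{2r+2}\to0$ beyond its Assumptions 1–5. It asserts normality with $D$ replaced by
$$
D_0=E[\varepsilon^2\psi\psi^T]+E[(e^T\beta)^2BB^T]+E[\varepsilon\,e^T\beta\,BB^T].
$$

Consider the following base model. Take $X=1$, $\alpha=0$, $\beta=1$, $\xi(v)=v$ and no $W$. Let $U,V$ be uniform on $[0,1]$ and let $e,\varepsilon$ be symmetric random signs, all four independent. Use $r=1$, $K(t)=L(t)=\frac34(1-t^2)_+$, $h=n^{-1/5}$ and $b=n^{-1/3}$. Each modification below satisfies the hypotheses of [13], both as printed and with the two misprints corrected (take $s=20$ and $\delta=0.9$).

**The sign and the cross term.** Set $\varepsilon=e$. Then $\psi=B=V-\frac12$ and $\phi=0$. So $\sqrt n(\hat\beta-\beta)\to0$ in probability, whereas $D_0=\frac14$.

**The term in $\mu$.** Set $\beta=0$, $\xi(v)=(v-\frac12)^2$ and $\varepsilon=\operatorname{sign}(V-\frac12)$. Then $\varepsilon$ is independent of $(Z,X,U)$, but $\mu=\varepsilon$. Thus $D=\Sigma+1$, whereas $D_0=\Sigma$.

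**The lower bound on $b$.** Set $b=n^{-2/3}$. Here $d=Pe$, and
$$
\hat\Sigma(\hat\beta-\beta)=\langle R\hat\xi,R\varepsilon\rangle-\langle R\xi,RPe\rangle-\|RPe\|^2 .
$$
Condition on all $(U_i,V_i)$, on the event that (5) holds for both smoothers. Because $R$ and $P$ have bounded norms, each term on the right has variance $O(1/n)$. The first two have mean zero, and $\|RPe\|^2$ has mean $\|RP\|_F^2/n$, where $\|\cdot\|_F$ is the Frobenius norm.

Each row of $P$ sums to one and has at most $Cnb$ nonzero entries, so $\|P\|_F^2\ge1/(Cb)$. On the other hand, $\|SP\|_F^2\le C\|S\|_F^2\le C/h=o(1/b)$. Hence $\|RP\|_F^2/n\ge1/(Cnb)$ for large $n$. It follows that $\sqrt n(\hat\beta-\beta)\to-\infty$ in probability.

**The term $\tau_h$.** Set $h=n^{-1/7}$. Add a covariate $W$ equal to $\gamma(U)$ plus an independent symmetric sign, and take
$$
\gamma(t)=\sum_{j\ge1}\frac{\cos(2\pi2^jt)}{j^22^j},\qquad\alpha(t)=\sum_{j\ge1}\frac{\cos(2\pi2^jt)}{j^24^j}.
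$$
Then $\gamma\in C^1$ and $\alpha\in C^2$. On $[h,1-h]$, the operator $\mathcal S$ is convolution with $h^{-1}K(\cdot/h)$. The two boundary strips contribute $O(h^4)$ to $\tau_h$, whether we use $\mathcal S$ or this convolution there. By Parseval's identity, the $W$-coordinate of $\tau_h$ is
$$
\frac12\sum_{j\ge1}j^{-4}8^{-j}\Big(1-\int K(t)\cos(2\pi2^jht)\,dt\Big)^2+O(h^4).
$$
The term with $1\le2^jh<2$ is at least $h^3/(C\log^4n)$. Hence $\sqrt n\,|\tau_h|\to\infty$. By Theorem 1, $\sqrt n(\hat\Theta-\Theta)$ is not bounded in probability, although $nh^8\to0$.

## References

1. M. D. Cattaneo and M. Jansson. Kernel-based semiparametric estimators: small bandwidth asymptotics and bootstrap consistency. *Econometrica* 86 (2018), 955–995.
2. J. Choi and X. Yang. Bias correction and robust inference in semiparametric models. arXiv:1908.00414 (2019).
3. J. Fan and T. Huang. Profile likelihood inferences on semiparametric varying-coefficient partially linear models. *Bernoulli* 11 (2005), 1031–1057.
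4. W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19 (1948), 293–325.
5. Y. P. Mack and B. W. Silverman. Weak and strong uniform consistency of kernel regression estimates. *Z. Wahrsch. Verw. Gebiete* 61 (1982), 405–415.
6. W. K. Newey. The asymptotic variance of semiparametric estimators. *Econometrica* 62 (1994), 1349–1382.
7. W. K. Newey and D. McFadden. Large sample estimation and hypothesis testing. *Handbook of Econometrics* IV (1994), 2111–2245.
8. J. L. Powell, J. H. Stock and T. M. Stoker. Semiparametric estimation of index coefficients. *Econometrica* 57 (1989), 1403–1430.
9. P. M. Robinson. Root-N-consistent semiparametric regression. *Econometrica* 56 (1988), 931–954.
10. P. Speckman. Kernel smoothing in partial linear models. *J. Roy. Statist. Soc. B* 50 (1988), 413–436.
11. J. Zhang, Z. Feng, P. Xu and H. Liang. Generalized varying coefficient partially linear measurement errors models. *Ann. Inst. Statist. Math.* 69 (2017).
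12. J. Zhang, Y. Zhou, X. Cui and W. Xu. Semiparametric quantile estimation for varying coefficient partially linear measurement errors models. *Braz. J. Probab. Stat.* 32 (2018), 616–656.
13. Y. Zhou and H. Liang. Statistical inference for semiparametric varying-coefficient partially linear models with error-prone linear covariates. *Ann. Statist.* 37 (2009), 427–458. arXiv:0903.0499.
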